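\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Wh}{\operatorname{Wh}_\psi}
\newcommand{\XX}{\mathscr{X}_{Q,n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nA}{\mathscr{A}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\angb}[2]{\langle #1,#2\rangle}

\begin{document}

\title[An elementary proof of the Whittaker dimension formula]{An elementary proof of the R-group formula for Whittaker spaces of genuine principal series}
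\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 22E50}
\keywords{covering groups, R-groups, Whittaker functionals, universal principal series}

\begin{abstract}
F.~Gao expressed the Whittaker dimensions of the constituents of a unitary unramified genuine principal series as multiplicities in representations of the R-group. We give a short proof of this formula, including the Knapp--Stein theorem on which it rests. The proof does not use Harish-Chandra's harmonic analysis, Hecke algebras, the classification of R-groups, or the explicit scattering matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Ga19}, Gao studied the Whittaker functionals of a unitary unramified genuine principal series $I(\chi)$ of a covering group $\wt G$. The space $\Wh(I(\chi))$ of these functionals has a basis indexed by a finite group $\XX$, on which the Weyl group $W$ has a twisted action. Grouping the basis vectors by $W$-orbits $\OO\subset\XX$ gives
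$$\Wh(I(\chi))=\bigoplus_{\OO}\Wh(I(\chi))_\OO .$$
For a constituent $\pi\subset I(\chi)$, let $\Wh(\pi)_\OO$ be the image of $\Wh(I(\chi))_\OO$ under restriction to $\pi$. The main theorem of \cite{Ga19} gives the dimension of this space in terms of the Knapp--Stein group $R_\chi$. Our purpose is to prove that theorem directly, in the same generality.

\subsection{Background and motivation}
The last step of the proof in \cite{Ga19} is linear algebra. The weight is carried by three earlier statements.
\begin{enumerate}
\item[(a)] The commuting algebra of $I(\chi)$ is $\C[R_\chi]$. This is Luo's extension \cite{Luo20} of the Knapp--Stein theorem \cite{Sil78} to covers. It depends on Harish-Chandra's harmonic analysis, as extended by W.-W.~Li \cite{Li12}.
\item[(b)] The group $R_\chi$ is abelian. This is reduced to a Chevalley group and then read from the tables of Keys \cite{Key82}.
\item[(c)] The intertwining operators preserve each $\Wh(I(\chi))_\OO$. This is read from the formulas for the scattering matrix due to Kazhdan--Patterson \cite{KP84} and McNamara \cite{McN16}.
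\end{enumerate}
There is also an approach through Hecke algebras. It starts from a presentation of the genuine Iwahori--Hecke algebra \cite{Sav04}, after which one can use the theory of principal series and R-groups for affine Hecke algebras \cite{Kat81, DO11}. Gao, Gurevich and Karasiewicz \cite{GGK22} described the Gelfand--Graev representation as a Hecke module. Combining this with the Kazhdan--Lusztig--Reeder parametrization, they obtained more explicit dimension formulas for a narrower class of covers.

\subsection{Main results}
As in \cite{Ga19}, $\wt G$ is an $n$-fold Brylinski--Deligne cover of a split connected reductive $p$-adic group, $p\nmid n$, and the cover splits over a hyperspecial subgroup. Let $\nA(w,\chi)$ be the intertwining operator normalized to preserve the spherical vector. The following is \cite[Theorems 1.3 and 5.6]{Ga19}, together with the decomposition presupposed there.

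\begin{thm}\label{T:main}
Let $\chi$ be a unitary unramified genuine character of $Z(\wt T)$.
\begin{enumerate}
\item[(i)] The group $R_\chi$ is abelian and acts on $I(\chi)$ by $w\mapsto\nA(w,\chi)$. The eigenspaces $\pi_\sigma$, $\sigma\in\Irr(R_\chi)$, are irreducible and pairwise inequivalent, and $\pi_{\mathbf 1}$ is unramified.
\item[(ii)] For every orbit $\OO$, the operators $\lambda\mapsto\lambda\circ\nA(w,\chi)$ define a representation $\sigma^{\rm Wh}_\OO$ of $R_\chi$ on $\Wh(I(\chi))_\OO$. The matrix of $\sigma^{\rm Wh}_\OO(w)$ is $\gamma(w,\chi)$ times the $\OO$-block of the scattering matrix.
\item[(iii)] For every $\sigma\in\Irr(R_\chi)$ one has $\Wh(\pi_\sigma)=\bigoplus_\OO\Wh(\pi_\sigma)_\OO$ and
$$\dim\Wh(\pi_\sigma)_\OO=\angb{\sigma}{\sigma^{\rm Wh}_\OO}_{R_\chi}.$$
Thus $\dim\Wh(\pi_\sigma)=\angb{\sigma}{\sigma^{\rm Wh}}_{R_\chi}$, where $\sigma^{\rm Wh}=\bigoplus_\OO\sigma^{\rm Wh}_\OO$.
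\end{enumerate}
\end{thm}

We prove (a), (b) and (c) along the way. Beyond structure theory, we quote three basic facts, stated below as (F1)--(F3): the Bruhat filtration of a principal series, the continuation of the intertwining integrals with the Gindikin--Karpelevich formula, and the basis of Jacquet integrals. The last two are already needed to define the objects in the theorem.

In \S\ref{S:ps}, one rank-one identity shows that the normalized operators are regular, and that the reflection subgroup $W_\chi^0$ of the stabilizer $W_\chi$ acts trivially on $I(\chi)$.

The main point is the proof of (a) in \S\ref{S:R}. Let $M$ be the universal unramified principal series. The $\chi$-part of $\Hom_{\wt G}(M,I(\chi))$ is the regular representation of $W_\chi$, because the relevant traces can be computed at characters in general position. Endomorphisms of $I(\chi)$ give $W^0_\chi$-fixed vectors in this space, so at most $[W_\chi:W_\chi^0]=|R_\chi|$ of them are independent. This count replaces Harish-Chandra's commuting algebra theorem. The module $M$ goes back to Bernstein (see \cite{HKP10}, and \cite{GGK22} for covers), and the trace computation resembles the classical proof that a coinvariant algebra affords the regular representation. We do not know an earlier proof of (a) by this count. The opposite inequality and statement (b) come from standard arguments with Bruhat cells and affine Weyl groups.

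In \S\ref{S:Wh}, we obtain (c) from Mackey's formula for a finite group. The idea of detecting Whittaker functionals on a finite reductive quotient is taken from \cite{CS18, GGK22}; see also the recent note of Karasiewicz \cite{Kar26}. Those works compare the two kinds of functionals through Hecke modules. Here it suffices to write down test vectors.

\section{Covering group}\label{S:cg}

\subsection{Covering group}
Let $F$ be a finite extension of $\Q_p$, with ring of integers $O$, uniformizer $\varpi$ and residue field $\mathbf F_q$. Assume that $p\nmid n$ and that $F^\times$ contains the full group $\mu_n$ of $n$-th roots of unity. Write $(-,-)$ for the $n$-th Hilbert symbol. It is trivial on $O^\times\times O^\times$, and $(\varpi,-)$ has order $n$ on $O^\times$. We fix an embedding $\mu_n\subset\C^\times$, and \emph{genuine} means that $\mu_n$ acts through it.

Let $G=\mathbf G(F)$ be split, connected and reductive, with Borel subgroup $B=TU$ and opposite unipotent radical $U^-$. Let $Y$ be the cocharacter lattice, $\Phi\supset\Phi_+\supset\Delta$ the roots, positive roots and simple roots, and $\{e_\alpha\}$ a Chevalley system. Put $K=\mathbf G(O)$ and $T_0=T\cap K$.

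Let $\wt G$ be a Brylinski--Deligne extension of $G$ by $\mu_n$, with $W$-invariant quadratic form $Q$ on $Y$ and bilinear form $B_Q$. A bar denotes the inverse image in $\wt G$. We fix a splitting over $K$. Unipotent subgroups lift canonically, compatibly with conjugation, and pro-$p$ subgroups lift uniquely. Hence all these lifts agree on overlaps, and we regard the groups concerned as subgroups of $\wt G$. Elements of $W$ are identified with their standard representatives in $K$, built from $w_\alpha=e_\alpha(1)e_{-\alpha}(-1)e_\alpha(1)$.

Let $\wt h_\alpha(a)$ be the standard lift of $\alpha^\vee(a)$. For $y,z\in Y$, $a,b\in F^\times$, $\alpha\in\Phi$ and $w\in W$, the following relations hold (see \cite{BD01, GG18, Ste16}):
\begin{align}
[y(a),z(b)]&=(a,b)^{B_Q(y,z)}, &
\wt h_\alpha(a)\wt h_\alpha(b)&=(a,b)^{Q(\alpha^\vee)}\wt h_\alpha(ab),\label{E:rel1}\\
w_\alpha\wt{y(a)}w_\alpha^{-1}&=\wt{y(a)}\,\wt h_\alpha(a^{-\angb y\alpha}), &
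w\wt h_\alpha(a)w^{-1}&=(\pm1,a)^{Q(\alpha^\vee)}\wt h_{w\alpha}(a).\label{E:rel2}
\end{align}
Here $\wt{y(a)}$ is any lift of $y(a)$.

\subsection{Unramified characters}
Put
$$Y_{Q,n}=\{y\in Y: B_Q(y,Y)\subset n\Z\},\qquad \XX=Y/Y_{Q,n},\qquad n_\alpha=\frac n{\gcd(n,Q(\alpha^\vee))}.$$
The abelian group $\wt A=Z(\wt T)T_0$ is the inverse image of $Y_{Q,n}(\varpi)T_0$. Thus $\wt T/\wt A=\XX$ and $\wt A/T_0\simeq\mu_n\times Y_{Q,n}$. We choose representatives $y\in Y$ for $\XX$ and lifts $\s_y$ of $y(\varpi)$.

Since $B_Q(y,\alpha^\vee)=Q(\alpha^\vee)\angb y\alpha$, the lattice $Y_{Q,n}$ contains $n_\alpha\alpha^\vee$, and $n_\alpha$ divides $\angb y\alpha$ for $y\in Y_{Q,n}$. Set $h_\alpha=\wt h_\alpha(\varpi^{n_\alpha})\in\wt A$. As $n$ divides $n_\alpha Q(\alpha^\vee)$, relations \eqref{E:rel1} and \eqref{E:rel2} give
\begin{equation}\label{E:h}
wh_\alpha w^{-1}=h_{w\alpha},\qquad w_\alpha a w_\alpha^{-1}=a\,h_\alpha^{-\angb y\alpha/n_\alpha}
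\end{equation}
for every lift $a$ of $y(\varpi)$ with $y\in Y_{Q,n}$.

An unramified genuine character $\chi$ of $Z(\wt T)$ is the same as a genuine character of $\wt A/T_0$. Put $(w\chi)(a)=\chi(w^{-1}aw)$ and $\chi_\alpha=\chi(h_\alpha)$. By \eqref{E:h},
\begin{equation}\label{E:chi}
(w\chi)_{w\alpha}=\chi_\alpha,\qquad \chi_{-\alpha}=\chi_\alpha^{-1},\qquad w_\alpha\chi=\chi\ \text{ if }\chi_\alpha=1 .
\end{equation}

\subsection{Twisted Weyl action}
With $\rho$ the half sum of the positive coroots, the twisted action of $W$ on $\XX$ is $w[y]=w(y-\rho)+\rho$. We write $\OO_y$ for the orbit of $y$.

The normalizer $N(T)$ acts on characters of the abelian group $\wt T_0=\mu_n\times T_0$ by $(g\theta)(t)=\theta(g^{-1}tg)$. Let $\theta_0$ be the genuine character trivial on $T_0$, and put $\theta_y=y(\varpi)\theta_0$.

\begin{lm}\label{L:theta}
One has $\theta_y=\theta_z$ if and only if $y=z$ in $\XX$. For $\alpha\in\Delta$, the element $\alpha^\vee(\varpi)w_\alpha$ carries $\theta_y$ to $\theta_{w_\alpha[y]}$.
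\end{lm}
\begin{proof}
The first claim follows from the commutator formula in \eqref{E:rel1}. Since $w_\alpha\in K$ fixes $\theta_0$, the element $\alpha^\vee(\varpi)w_\alpha$ carries $\theta_y$ to $\theta_{\alpha^\vee+w_\alpha y}$. Finally, $\alpha^\vee+w_\alpha y=w_\alpha[y]$.
\end{proof}

\section{Unramified principal series}\label{S:ps}

\subsection{Principal series representation}
Take the quotient of $\C[\wt A/T_0]$ in which $\mu_n$ is identified with its image in $\C$, and invert the $W$-invariant element $d=\prod_{\alpha\in\Phi}(q-h_\alpha)$. The resulting algebra $S$ is a localization of a Laurent polynomial ring. It is the ring of regular functions on the irreducible variety
$$\Omega=\{\chi \text{ unramified and genuine}:\ \chi_\alpha\ne q\text{ for all }\alpha\in\Phi\},$$
which contains all the unitary $\chi$. The group $W$ acts faithfully on $\Omega$, so the characters with trivial stabilizer form a dense open subset. We say that these are \emph{in general position}.

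Let $\omega:\wt A\to C^\times$ be either a point of $\Omega$, with $C=\C$, or the tautological character, with $C=S$. Let $I(\omega)$ be the space of smooth functions $f:\wt G\to C$ such that
$$f(aug)=\delta_B^{1/2}(a)\,\omega(a)f(g)\qquad(a\in\wt A,\ u\in U),$$
with $\wt G$ acting by right translation. For $\chi\in\Omega$, induction in stages identifies $I(\chi)$ with the normalized induction from $\wt B$ of $i(\chi)=\Ind_{\wt A}^{\wt T}\chi$. For the tautological character we write $M=I(\omega)$.

Evaluation at $\chi$ is a $\wt G$-map
$$p_\chi:M\to I(\chi),\qquad f\mapsto f_\chi .$$
It is surjective. Indeed, $\wt G=\bigsqcup_y\wt AU\s_y^{-1}K$, and the conditions on the restriction of $f$ to $\bigsqcup_y\s_y^{-1}K$ do not involve $\omega$. Let $f^0\in M$ be the function supported on $\wt AUK$ and equal to $1$ on $K$.

Enumerate $W$ as $w_1=1,w_2,\dots$ by nondecreasing length, and put $U_w=U\cap wU^-w^{-1}$, with $U_w\cap K$ of volume one. Let $I(\omega)_j$ consist of the functions vanishing on $\wt Bw_i^{-1}U$ for all $i<j$. We use the Bruhat filtration in the following form (\cite[Theorem 5.2]{BZ77}; see also \cite[\S6.3]{Cas95}).

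\begin{enumerate}
\item[(F1)] \emph{For $f\in I(\omega)_j$, the function $u\mapsto f(w_j^{-1}u)$ on $U_{w_j}$ has compact support. Its integral identifies the $T_0U$-coinvariants of $I(\omega)_j/I(\omega)_{j+1}$ with $C$, on which $a\in\wt A$ acts by $\delta_B^{1/2}(a)\,\omega(w_j^{-1}aw_j)$.}
\end{enumerate}

The usual statement gives the $U$-coinvariants as a twist of $\Ind_{\wt A}^{\wt T}\omega$. The group $\wt T_0$ acts on the latter module by the distinct characters $\theta_y$, so one copy of $C$ remains after taking $T_0$-coinvariants. Recall also that taking $T_0U$-coinvariants is exact, and that Frobenius reciprocity reads
\begin{equation}\label{E:Frob}
\Hom_{\wt G}(V,I(\eta))=\Hom_{\wt A}(V_{T_0U},\delta_B^{1/2}\eta),\qquad \eta\in\Omega.
\end{equation}

\subsection{Intertwining operator}
Put $\Phi_w=\{\alpha>0:w\alpha<0\}$ and
$$A(w,\chi)f(g)=\int_{U_w}f(w^{-1}ug)\,du,\qquad c(w,\chi)=\prod_{\alpha\in\Phi_w}\frac{1-q^{-1}\chi_\alpha}{1-\chi_\alpha}.$$
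For the next statement see \cite{McN12, McN16, Ga18}.

\begin{enumerate}
\item[(F2)] \emph{The integral converges for $\chi$ in a nonempty open set. It continues to a family of $\wt G$-maps $I(\chi)\to I(w\chi)$ over a dense Zariski-open subset of $\Omega$, such that $A(w,\chi)f_\chi(g)$ is rational in $\chi$ for all $f\in M$ and $g\in\wt G$. Moreover, $A(w,\chi)f^0_\chi=c(w,\chi)f^0_{w\chi}$.}
\end{enumerate}

\subsection{Normalization}
Let $\nA(w,\chi)=c(w,\chi)^{-1}A(w,\chi)$.

\begin{prop}\label{P:norm}
The operators $\nA(w,\chi)$ are regular on $\Omega$, and
\begin{equation}\label{E:coc}
\nA(w'w,\chi)=\nA(w',w\chi)\circ\nA(w,\chi)\qquad(w,w'\in W).
\end{equation}
If $\alpha\in\Phi$ and $\chi_\alpha=1$, then $\nA(w_\alpha,\chi)={\rm id}$.
\end{prop}
\begin{proof}
Let $\alpha\in\Delta$ and $f\in M$. We compute $\nA(w_\alpha,\chi)f_\chi(1)$. Averaging $f$ over $T_0$ changes neither this value nor $f(1)$, so we may assume that $f$ is $T_0$-fixed. Since $f(\s_y^{-1}t)=\theta_y(t)f(\s_y^{-1})$ for $t\in T_0$, Lemma \ref{L:theta} shows that $f|_{\wt T}$ is supported on $\wt A$. Hence $f'=f-f(1)f^0$ vanishes on $\wt B$. Applying (F2) to $f^0$, we get
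\begin{equation}\label{E:rank1}
\nA(w_\alpha,\chi)f_\chi(1)=f_\chi(1)+\frac{1-\chi_\alpha}{1-q^{-1}\chi_\alpha}\int_{U_{w_\alpha}}f'_\chi(w_\alpha^{-1}u)\,du .
\end{equation}
By (F1) with $w_2=w_\alpha$, the integral is a finite linear combination of values of $f'$, and so belongs to $S$. Apply \eqref{E:rank1} to all translates of $f$. It shows that $\nA(w_\alpha,\chi)$ is regular on $\Omega$ and is the identity when $\chi_\alpha=1$.

For \eqref{E:coc} we argue as in \cite{McN16}. If $\chi$ is in general position, then (F1) and \eqref{E:Frob} give $\dim\Hom_{\wt G}(I(\chi),I(w'w\chi))\le1$. Both sides of \eqref{E:coc} send $f^0_\chi$ to $f^0_{w'w\chi}$, so they agree as rational families. Every $\nA(w,\chi)$ is therefore a product of operators attached to simple reflections, and is regular on $\Omega$.

Finally, suppose that $\chi_\alpha=1$, and write $\alpha=w\beta$ with $\beta\in\Delta$. Then $(w^{-1}\chi)_\beta=1$, and $\nA(w_\alpha,\chi)$ is conjugate to $\nA(w_\beta,w^{-1}\chi)={\rm id}$ by \eqref{E:coc}.
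\end{proof}

Consequently $W$ acts on $M$ by $\wt G$-automorphisms $\tau_w$, defined by
\begin{equation}\label{E:tau}
p_{w\chi}\circ\tau_w=\nA(w,\chi)\circ p_\chi\qquad(\chi\in\Omega).
\end{equation}
They are semilinear: $\tau_w(sf)=w(s)\tau_w(f)$ for $s\in S$, where $w(s)(\chi)=s(w^{-1}\chi)$.

\section{R-group}\label{S:R}

From now on $\chi$ is unitary. Let $W_\chi$ be its stabilizer in $W$, and put
$$\Phi_\chi=\{\alpha>0:\chi_\alpha=1\},\quad W^0_\chi=\langle w_\alpha:\alpha\in\Phi_\chi\rangle,\quad R_\chi=\{w\in W_\chi:w\Phi_\chi=\Phi_\chi\}.$$
By \eqref{E:chi}, $\pm\Phi_\chi$ is a $W_\chi$-stable root system with Weyl group $W^0_\chi\subset W_\chi$. Since $W_\chi^0$ permutes its positive systems simply transitively, $W_\chi=W^0_\chi\rtimes R_\chi$. Note that $\Phi_w\cap\Phi_\chi=\emptyset$ for $w\in R_\chi$, so that $c(w,\chi)$ is finite and nonzero.

\subsection{Commutativity of $R_\chi$}

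\begin{lm}\label{L:ab}
The group $R_\chi$ is abelian.
\end{lm}
\begin{proof}
The vectors $n_\alpha\alpha^\vee$ form a root system with coroots $\alpha/n_\alpha$ and Weyl group $W$. Let $L$ be its root lattice and $\Lambda\subset\Hom(L,\Z)$ its coroot lattice. Define $\iota:L\to\wt A$ by $n_\alpha\alpha^\vee\mapsto h_\alpha$ for $\alpha\in\Delta$. By \eqref{E:h}, $\iota$ is $W$-equivariant and sends $n_\alpha\alpha^\vee$ to $h_\alpha$ for every root $\alpha$.

Write $\chi\circ\iota=e^{2\pi i\xi}$ with $\xi\in\Hom(L,\R)$. As $W$ acts trivially on $\Hom(L,\Z)/\Lambda$, the map
$$W_\chi\longrightarrow\Hom(L,\Z)/\Lambda,\qquad w\longmapsto w\xi-\xi$$
is a homomorphism. Suppose that $w\xi-\xi=\nu\in\Lambda$. Then the element $x\mapsto wx-\nu$ of the affine Weyl group $\Lambda\rtimes W$ fixes $\xi$. It is therefore a product of reflections in hyperplanes $x(n_\alpha\alpha^\vee)=k$, $k\in\Z$, that contain $\xi$ (see \cite[Ch.~V, \S3.3]{Bou02}). Each such $\alpha$ has $\chi_\alpha=1$, so $w\in W_\chi^0$. Hence $R_\chi$ embeds in $\Hom(L,\Z)/\Lambda$.
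\end{proof}

\subsection{A trace identity}
For $\eta\in\Omega$, put
$$N(\eta)=\Hom_{\wt G}(M,I(\eta)).$$
Every $\C$-linear $\wt G$-endomorphism $\Theta$ of $M$ acts on $N(\eta)$ by $\varphi\mapsto\varphi\circ\Theta$. This applies to the $\tau_w$ and to multiplication by $s\in S$.

\begin{prop}\label{P:trace}
For all $\eta\in\Omega$, $s\in S$ and $w\in W$, one has $\dim N(\eta)=|W|$ and
$$\Tr\big(s\tau_w\mid N(\eta)\big)=
\begin{cases}\sum_{v\in W}s(v\eta)&\text{if }w=1,\\ 0&\text{if }w\ne1.\end{cases}$$
\end{prop}
\begin{proof}
Consider the $\wt A$-module $E=\delta_B^{-1/2}\otimes M_{T_0U}$. By (F1), it has a filtration with $|W|$ graded pieces $S$, and $a\in\wt A$ acts on the $j$-th piece as multiplication by $w_j^{-1}aw_j$. In particular $d$ acts invertibly, so \emph{the action of $\wt A$} makes $E$ an $S$-module. For this structure each graded piece is free of rank one, so $E$ is free of rank $|W|$.

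By \eqref{E:Frob}, $N(\eta)$ is dual to the fibre of $E$ at $\eta$, and so has dimension $|W|$. The endomorphism of $E$ induced by any $\Theta$ commutes with $\wt A$, hence is given by a matrix over $S$. Therefore $\Tr(\Theta\mid N(\eta))$ is a regular function of $\eta$.

It thus suffices to prove the formula for $\eta$ in general position. For $v\in W$, the map $\varphi_v=p_\eta\circ\tau_v\in N(\eta)$ is nonzero, and
$$\varphi_v\circ s\tau_w=s(v^{-1}\eta)\,\varphi_{vw}.$$
Taking $w=1$, we see that the $\varphi_v$ are eigenvectors for $S$ with distinct characters. They therefore form a basis of $N(\eta)$, and the displayed identity gives the trace.
\end{proof}

\subsection{The commuting algebra}

\begin{thm}\label{T:KS}
The map $w\mapsto\nA(w,\chi)$ extends to an algebra isomorphism
$$\C[R_\chi]\simeq\End_{\wt G}(I(\chi)).$$
\end{thm}
\begin{proof}
It is a homomorphism by \eqref{E:coc}. We first bound the dimension of the target.

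Let $N'\subset N(\chi)$ be the generalized eigenspace, with character $s\mapsto s(\chi)$, of the operators $\varphi\mapsto\varphi\circ s$. It is stable under $\tau_w$ for $w\in W_\chi$, by semilinearity. By the Chinese remainder theorem, choose $e\in S$ that acts on $N(\chi)$ as the projection onto $N'$, equals $1$ at $\chi$, and vanishes at the other points of $W\chi$. For $w\in W_\chi$, Proposition \ref{P:trace} gives
$$\Tr(\tau_w\mid N')=\Tr(e\tau_w\mid N(\chi))=
\begin{cases}|W_\chi|&\text{if }w=1,\\0&\text{if }w\ne1.\end{cases}$$
Averaging over $W^0_\chi$, we find that the $W_\chi^0$-fixed subspace of $N'$ has dimension $|W_\chi|/|W^0_\chi|=|R_\chi|$.

Now $p_\chi\circ s=s(\chi)p_\chi$ for $s\in S$. Also $p_\chi\circ\tau_w=p_\chi$ for $w\in W^0_\chi$, by \eqref{E:tau} and Proposition \ref{P:norm}. Hence $P\mapsto P\circ p_\chi$ maps $\End_{\wt G}(I(\chi))$ into that fixed subspace. It is injective because $p_\chi$ is onto. Thus
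$$\dim\End_{\wt G}(I(\chi))\le|R_\chi| .$$

It remains to see that the operators are independent. Suppose that $\sum_{w\in R_\chi}b_w\nA(w,\chi)=0$ is a nontrivial relation, and let $j$ be maximal with $b_{w_j}\ne0$. By (F1), there is $f\in M_j$ with $\int_{U_{w_j}}f(w_j^{-1}u)\,du=1$. For $i\le j$ we have
$$\nA(w_i,\eta)f_\eta(1)=\delta_{ij}\,c(w_j,\eta)^{-1}$$
in the domain of convergence, and hence for all $\eta\in\Omega$. The relation now gives $b_{w_j}c(w_j,\chi)^{-1}=0$, which is impossible since $w_j\in R_\chi$.
\end{proof}

\section{Whittaker space and the main theorem}\label{S:Wh}

\subsection{The Whittaker space}
Fix a character $\psi$ of $F$ of conductor $O$. We also write $\psi$ for the character of $U$ with $\psi(e_\alpha(x))=\psi(x)$ for $\alpha\in\Delta$, and we put $\Wh(\pi)=\Hom_U(\pi,\psi)$. Let $w_G$ be the longest element of $W$. The following is Rodier's heredity for $I(\chi)$ (\cite[Theorem 5.2]{BZ77}, \cite[\S6]{McN16}).

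\begin{enumerate}
\item[(F3)] \emph{The space $\Wh(I(\chi))$ has a unique basis $\{\lambda_y\}_{y\in\XX}$ such that
$$\lambda_y(f)=\int_Uf(\s_y^{-1}w_G^{-1}u)\,\psi(u)^{-1}du$$
for all $f$ supported in the open cell $\wt Bw_G^{-1}U$.}
\end{enumerate}

Up to nonzero scalars, these are the functionals $\lambda^\chi_{\s_y}$ of \cite{Ga19}. By definition, $\Wh(I(\chi))_\OO$ is spanned by the $\lambda_y$ with $y\in\OO$. For $w\in R_\chi$, the scattering matrix is the matrix of $\lambda\mapsto\lambda\circ A(w,\chi)$, and the gamma factor is
$$\gamma(w,\chi)=\prod_{\alpha\in\Phi_w}\frac{1-\chi_\alpha}{1-q^{-1}\chi_\alpha^{-1}} .$$

\subsection{Stability of the $\OO$-subspaces}

\begin{prop}\label{P:block}
For every $P\in\End_{\wt G}(I(\chi))$, the map $P^*:\lambda\mapsto\lambda\circ P$ preserves each $\Wh(I(\chi))_\OO$.
\end{prop}
\begin{proof}
View $\rho$ as a cocharacter of the adjoint torus. Let $K'=\rho(\varpi)K\rho(\varpi)^{-1}\subset G$, and let $K'_1$ be the pro-$p$ kernel of $K'\to\mathbf G(\mathbf F_q)$. The root subgroups of $K'$ are the $e_\alpha(\varpi^{\angb\rho\alpha}O)$, and $N(T)\cap K'$ is generated by $T_0$ and the $\alpha^\vee(\varpi)w_\alpha$ with $\alpha\in\Delta$.

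Since $\wt G=\bigsqcup_y\wt AU\s_y^{-1}\wt{K'}$, decomposing by support gives
$$I(\chi)^{K_1'}=\bigoplus_{y\in\XX}V_y,\qquad V_y\simeq\Ind_{\wt{B'}}^{\wt{K'}}\theta_y,\qquad B'=T_0(U\cap K')K_1'.$$
The isomorphism sends $f$ to $k\mapsto f(\s_y^{-1}k)$, and $\theta_y$ is extended trivially on $(U\cap K')K'_1$. By Mackey's formula and the Bruhat decomposition of $\mathbf G(\mathbf F_q)$, a nonzero $\wt{K'}$-map $V_y\to V_z$ exists only if $\theta_y$ and $\theta_z$ are conjugate under $N(T)\cap K'$. By Lemma \ref{L:theta}, this means that $z\in\OO_y$. Hence
\begin{equation}\label{E:V}
P(V_y)\subset\bigoplus_{z\in\OO_y}V_z .
\end{equation}

Put $\psi^-(u)=\psi(w_Guw_G^{-1})$ for $u\in U^-$. This character is trivial on $U^-\cap K'_1$, and nontrivial on $e_{-\alpha}(\varpi^{-1}O)\subset K'$ for $\alpha\in\Delta$. So it defines a character of $J=(U^-\cap K')K_1'$ that is trivial on $K'_1$.

Let $f\in V_y$ be a $(J,\psi^-)$-eigenvector, and let $g\in\wt{K'}$ represent a Weyl element $w\ne1$. Choose $\alpha\in\Delta$ with $w\alpha<0$, and $x\in e_{-\alpha}(\varpi^{-1}O)$ with $\psi^-(x)\ne1$. Since $gxg^{-1}\in U$,
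$$f(\s_y^{-1}g)=f(\s_y^{-1}gx)=\psi^-(x)f(\s_y^{-1}g),$$
so this value is zero. Thus only the double coset $\wt{B'}J$ supports an eigenvector. As $B'\cap J=K_1'$, the $(J,\psi^-)$-eigenspace of $V_y$ is a line, spanned by the function $f_y$ with $f_y(\s_y^{-1})=1$. By the Iwahori factorization of $K_1'$, its support is $\wt AU\s_y^{-1}(U^-\cap K')$.

The vector $Pf_y$ is again a $(J,\psi^-)$-eigenvector. By \eqref{E:V}, it is a combination of the $f_z$ with $z\in\OO_y$. On the other hand, the translates $w_G\cdot f_y$ are supported in the open cell, and
$$\lambda_z(w_G\cdot f_y)=\int_{U^-}f_y(\s_z^{-1}u)\,\psi^-(u)^{-1}du=\delta_{yz}\operatorname{vol}(U^-\cap K').$$
Up to this volume, the coefficient of $\lambda_y$ in $P^*\lambda_z$ is therefore $\lambda_z(w_G\cdot Pf_y)$, which vanishes unless $z\in\OO_y$.
\end{proof}

\subsection{The formula for $\dim\Wh(\pi_\sigma)$}

\begin{proof}[Proof of Theorem \ref{T:main}]
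(i) The representation $I(\chi)$ is unitary and admissible, hence semisimple. By Lemma \ref{L:ab} and Theorem \ref{T:KS}, its commuting algebra is a product of copies of $\C$, with minimal idempotents
$$P_\sigma=\frac1{|R_\chi|}\sum_{w\in R_\chi}\sigma(w)^{-1}\nA(w,\chi),\qquad\sigma\in\Irr(R_\chi).$$
So their images $\pi_\sigma$ are irreducible and pairwise inequivalent. Every $\nA(w,\chi)$ fixes $f^0_\chi$, whence $f_\chi^0\in\pi_{\mathbf 1}$.

(ii) The operators $\nA(w,\chi)^*$ preserve $\Wh(I(\chi))_\OO$ by Proposition \ref{P:block}. They form a representation by \eqref{E:coc} and the commutativity of $R_\chi$. For the statement about matrices we need $c(w,\chi)^{-1}=\gamma(w,\chi)$. Since $w\chi=\chi$, the nonzero numbers $1-q^{-1}\chi_\alpha$ have the same product over $\Phi_+$ as over $w^{-1}\Phi_+=(\Phi_+\setminus\Phi_w)\sqcup(-\Phi_w)$. Cancelling the common factors leaves
$$\prod_{\alpha\in\Phi_w}(1-q^{-1}\chi_\alpha)=\prod_{\alpha\in\Phi_w}(1-q^{-1}\chi_\alpha^{-1}),$$
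as required.

(iii) Identify $\Wh(\pi_\sigma)$ with the Whittaker functionals on $I(\chi)$ that vanish on the other constituents. Restriction to $\pi_\sigma$ then becomes $P^*_\sigma$, so
$$\Wh(\pi_\sigma)_\OO=P_\sigma^*\,\Wh(I(\chi))_\OO .$$
By (ii), this is the $\sigma$-eigenspace of $\sigma^{\rm Wh}_\OO$, whose dimension is $\angb\sigma{\sigma^{\rm Wh}_\OO}_{R_\chi}$. These spaces lie in distinct summands $\Wh(I(\chi))_\OO$, and their sum is $P_\sigma^*\Wh(I(\chi))=\Wh(\pi_\sigma)$.
\end{proof}

\section{Two remarks}

\subsection{Non-unitary characters}
The proofs of Theorem \ref{T:KS} and Proposition \ref{P:block} apply to every $\chi\in\Omega$. Apart from placing $\chi$ in $\Omega$, unitarity served only to choose $\xi$ real in Lemma \ref{L:ab} and to make $I(\chi)$ semisimple.

\subsection{The character of $\sigma^{\rm Wh}_\OO$}
Theorem \ref{T:main} does not ask for the values of this character, and we have not computed them. Comparing $\sigma^{\rm Wh}_\OO$ with the permutation representation on $\OO$, as in \cite[Conjecture 1.4]{Ga19}, is a separate problem. For results on it we refer to \cite[\S\S6--8]{Ga19} and \cite[\S9]{GGK22}.

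\end{document}
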